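\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\p}{{\sf p}}
\newcommand{\tN}{\tilde N}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Quasi likelihood analysis of point processes with rough intensities:
exponential tails and a sharp moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study point process regression on a finite time horizon as the intensity diverges.
The polynomial type large deviation inequality of Ogihara and Yoshida is replaced by an
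exponential one, which needs neither derivatives of the intensity nor a lower bound for it.
Mixed normality and moment convergence of the maximum likelihood type and Bayesian type
estimators follow under asymptotic differentiability in quadratic mean at the true parameter.
For Hawkes type processes we find the exact condition on the random non-degeneracy index for
convergence of a given moment. Lags in discontinuous or unbounded kernels are covered.
\end{abstract}

\section{Introduction}

At the finest time scale, market data are lists of event times, and the reaction of one
list to another comes with a delay. Ogihara and Yoshida \cite{OY} proposed a point process
regression model for such data, with a fixed horizon and an intensity of order $n$.
The Fisher information $\Gamma$ is then random in general. Their main results
(Proposition 5.5 and Theorems 5.6 and 5.7 of \cite{OY}) are a polynomial type large deviation
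inequality, and asymptotic mixed normality with convergence of moments for the quasi maximum
likelihood estimator (QMLE) and the quasi Bayesian estimator (QBE). They assume four derivatives
in the parameter, a kernel differentiable in time, all positive and negative moments of the
intensity, and all negative moments of a random non-degeneracy index $\chi_0$.

The same scheme, the quasi likelihood analysis of Yoshida \cite{Y11}, has since been applied to
ergodic and marked point processes \cite{CY,Cl}. Yoshida \cite{Y21} gave a version for random
fields of class $C^2$. Its tail bounds are polynomial, and for the moment of order $q$ it requires,
among other things, $P[\chi_0\le x]=O(x^L)$ with some $L>q$. For the maximum likelihood estimator of
non-stationary Hawkes processes, see Chen and Hall \cite{CH} and Kwan et al.\ \cite{KCD}.
As for delays, Erdemlioglu et al.\ \cite{EPVX} define latency as a function of the parameters of a
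polynomial periodic kernel, and Yang et al.\ \cite{YML} treat identifiability of lags.
Shiotani et al.\ \cite{SHK} estimate a lead-lag time from long stationary records, where the rate
depends on the singularity of the cross-correlation.

In this article we prove the following.
\begin{enumerate}
\item A large deviation inequality of exponential type holds for every $n$, under a H\"older
condition on the square root of the intensity (Proposition \ref{ld} and Theorem \ref{tail}).
Mixed normality and moment convergence follow (Theorem \ref{main}). These results contain the main
theorems of \cite{OY} (Proposition \ref{smooth}).
\item For Hawkes type processes with a bounded random baseline, the moments of order $q$ converge if
\begin{equation}\label{sharp}
E\Big[\big(\chi_0^{-1}\log(2+\chi_0^{-1})\big)^{q/2}\Big]<\infty
\end{equation}
(Theorem \ref{hawkes}). In particular any $L>q/2$ suffices. For every law of the index that violates
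(\ref{sharp}), there is a model in the same class, with a comparable index, in which the moments of
both estimators are unbounded (Theorem \ref{nec}). If $\chi_0$ is bounded below, the estimators have
sub-Gaussian tails uniformly in $n$.
\item For the lagged kernel $A(t-\tau)^ae^{-b(t-\tau)}1_{\{t>\tau\}}$, the QBE of all parameters,
including $\tau$, is $\sqrt n$-normal for every $a>-1/2$, and so is the QMLE for $a\ge0$.
Both ranges are exact (Theorem \ref{lag} and Remark \ref{exact}).
\end{enumerate}
In the general model the moment condition is placed on a finite sample index $\chi_n$. The exact
condition in terms of the limit index $\chi_0$ is proved for the Hawkes type class only.

The method goes back to the use of the Hellinger distance by Ibragimov and Has'minskii \cite{IH}
and Kutoyants \cite{Ku}. The closest earlier inequality is that of van de Geer \cite{vdG}, who
used entropy conditions to obtain exponential bounds and rates for the maximum likelihood estimator
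of a counting process. We need a self-normalized form, in the spirit of \cite{PKL}, in which the
random scales are not bounded in advance and enter through their logarithms. A logarithm of this kind
is familiar from stochastic regression \cite{LW}. For the QBE we adapt the robust tests of Birg\'e
\cite{Bi}. Differentiability in quadratic mean is Le Cam's condition; see Jacod \cite{Ja} for filtered
models.

\section{Point process regression model}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in I},P)$, $I=[0,T]$, be a stochastic basis satisfying the
usual conditions. For each $n$, let $N^n=(N^{n,\alpha})_{\alpha=1,\dots,{\sf d}}$ be a counting process
with finitely many jumps, none shared by two components, and with intensity $n\lambda^n(t,\theta^*)$.
The model of \cite{OY} is
\[
\lambda^n(t,\theta)=g^n(t,\theta)+\int_{\hat T_0}^{t-}K^n(t,s,\theta)\,dX^n_s ,
\]
where $X^n$ is a non-decreasing explanatory process and $\hat T_0\le 0$. The general theory will not
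use this form. We only suppose that $\lambda^n$ is nonnegative, measurable for the product of the
predictable $\sigma$-field and the Borel sets of $\Theta$, and integrable in $t$. The set on which it
vanishes may depend on $\theta$. The parameter space $\Theta\subset\R^\p$ is a bounded Borel set that
contains the ball of radius $r_0>0$ about $\theta^*$.

We regard $N^n$ as a counting measure on $S=I\times\{1,\dots,{\sf d}\}$. Let $m$ be the product of
Lebesgue measure and counting measure on $S$, and let $\|\cdot\|$ be the norm of $L^2(m)$. Integrals
without limits are over $S$. We write $N=N^n$ and $\tN=N-n\lambda^n(\cdot,\theta^*)m$. All integrals
with respect to $\tN$ are pathwise. A predictable set that is a.s.\ $m$-null carries no point of $N$,
and we ignore such sets.

\section{Quasi likelihood}

The quasi log likelihood is
\[
\ell_n(\theta)=\int\log\lambda^n(\cdot,\theta)\,dN-n\int\lambda^n(\cdot,\theta)\,dm\ \in[-\infty,\infty).
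\]
Since $\ell_n$ may be discontinuous, we call QMLE any measurable $\hat\theta_n\in\Theta$ with
$\ell_n(\hat\theta_n)\ge\sup_\Theta\ell_n-1/n$. The QBE $\tilde\theta_n$ is the mean of the probability
density proportional to $e^{\ell_n}\varpi$ on $\Theta$. The prior density $\varpi$ is continuous at
$\theta^*$ and lies between two positive constants. Put $\hat u_n=\sqrt n(\hat\theta_n-\theta^*)$ and
$\tilde u_n=\sqrt n(\tilde\theta_n-\theta^*)$.

Let $\theta_u=\theta^*+n^{-1/2}u$ and $\U_n=\{u;\ \theta_u\in\Theta\}$. Define
\[
\Z_n(u)=e^{\ell_n(\theta_u)-\ell_n(\theta^*)},\qquad
\sigma_u=\sqrt{n\lambda^n(\cdot,\theta_u)},\qquad \rho_n(u)=\|\sigma_u-\sigma_0\| .
\]
Let $\Pi_n$ be the probability measure on $\U_n$ with density proportional to
$\Z_n(u)\varpi(\theta_u)$, so that $\tilde u_n$ is its mean. The set $\{\sigma_0=0\}$ carries no point
of $N$. On it, ratios such as $\sigma_u/\sigma_0$ are taken to be $1$.

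For a predictable $y\ge0$ with $\int y\sigma_0^2\,dm<\infty$ a.s., put
\[
\cE(y)=\exp\Big(\int\log y\,dN-\int(y-1)\sigma_0^2\,dm\Big).
\]
This is the terminal value of the stochastic exponential of $\int_0^\cdot(y-1)\,d\tN$, a nonnegative
local martingale. Hence $E[\cE(y)]\le1$. Direct computation gives, for $a>0$,
\begin{gather}
\int f\,d\tN=a\log\cE(e^{f/a})+a\int\Big(e^{f/a}-1-\frac fa\Big)\sigma_0^2\,dm,\label{id1}\\
\Z_n(u)\le\cE(\sigma_u^2/\sigma_0^2),\qquad
\Z_n(u)=\cE(\sigma_u/\sigma_0)^2\,e^{-\rho_n(u)^2}.\label{id2}
\end{gather}

\section{The quasi likelihood analysis: QMLE and QBE}

Let $\cQ_k$, $k\ge0$, be the family of half-open dyadic cubes of side $2^{-k}$ that meet $\U_n$.
Write $z_B$ for the lower corner of a cube $B$, and $B_k(u)$ for the cube in $\cQ_k$ that contains $u$.
In the following conditions $\gamma\in(0,1]$ is a constant, and $\Lambda_n\ge1$, $D_n\ge1$ and
$\chi_n\in(0,1]$ are finite random variables.

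\begin{description}
\item[{[C1]}] There is an $\R^\p$-valued predictable process $\psi$ on $S$ with $\|\psi\|<\infty$ a.s.\
such that $\|\sigma_u-\sigma_0-\frac12\psi[u]\|\to^p0$ for every $u\in\R^\p$.
\item[{[C2]}] $\|\sigma_u-\sigma_v\|\le\Lambda_n2^{-\gamma k}$ whenever $u,v\in\U_n$ lie in the same cube
of $\cQ_k$, $k\ge0$.
\item[{[C2$'$]}] For each $k\ge0$ and $B\in\cQ_k$ there are predictable processes $\sigma_B^\pm$ such that
$\sigma_B^-\le\sigma_u\le\sigma_B^+$ for $u\in B\cap\U_n$ and
$\|\sigma_B^+-\sigma_B^-\|\le\Lambda_n2^{-\gamma k}$.
\item[{[C3]}] $\rho_n(u)^2\ge\chi_n|u|^2-D_n$ for all $u\in\U_n$.
\item[{[C4]}] For all $R,\eta>0$, with probability tending to one,
$\sup_{|u|\le R}|\sigma_u/\sigma_0-1|\le\eta$ at every point of $N$.
\end{description}
Conditions [C2$'$] and [C4] serve for the QMLE only. Condition [C3] merely names the index $\chi_n$,
since it always holds with $\chi_n=1/n$ and $D_n=1+({\rm diam}\,\Theta)^2$. Put
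\[
\kappa_n=D_n+\log(\Lambda_n/\chi_n).
\]

\subsection{Exponential type large deviation inequality}

In this subsection constants $C$ depend only on $\p$, $\gamma$, $r_0$ and $\sup\varpi/\inf\varpi$.
The symbol $\xi_n$ denotes a nonnegative random variable, which may change from line to line, with
\[
P[\xi_n>x]\le Ce^{-x}\qquad(x>0).
\]
We use the following union bound. Suppose that at most $2(j+1)$ nonnegative variables of mean at most
one are attached to each $B\in\cQ_j$, $j\ge0$. Then there is one $\xi_n$ such that, for all $j$ and $u$,
every variable $Y$ attached to $B_j(u)$ satisfies
\begin{equation}\label{union}
\log^+Y\le\xi_n+C\big(j+\log(2+|u|)\big).
\end{equation}
Indeed, take $e^{\xi_n}=1+\sum2^{-(\p+1)j}(2+|z_B|)^{-\p-1}Y$, summed over all the variables. This has
bounded mean.

Under [C2$'$] we may assume that the brackets are nonnegative and nested, by intersecting each with
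those of the larger cubes. Let $\varphi:[0,\infty)\to\R$ be non-decreasing and $2$-Lipschitz with
$\varphi(1)=0$. Write $f_u=\varphi(\sigma_u/\sigma_0)$ and $f_B=\varphi(\sigma_B^+/\sigma_0)$.

\begin{lemma}\label{chain}
Suppose {\rm[C2$'$]}. Given $k\ge0$ and numbers $a_j>0$ $(j\ge k)$, there are variables $Y_B\ge0$ of mean
at most one, $B\in\bigcup_{j>k}\cQ_j$, such that a.s., for all $u\in\U_n$,
\[
\int(f_u-f_{B_k(u)})\,d\tN\le\sum_{j\ge k}\Big(\frac{2\Lambda_n^22^{-2\gamma j}}{a_j}
+a_j\log^+Y_{B_{j+1}(u)}\Big).
\]
\end{lemma}
\begin{proof}
The process $F_j=f_{B_{j+1}(u)}-f_{B_j(u)}$ depends on $u$ only through $B_{j+1}(u)$. It is nonpositive,
and $\int F_j^2\sigma_0^2\,dm\le4\Lambda_n^22^{-2\gamma j}$. Put $Y_{B_{j+1}(u)}=\cE(e^{F_j/a_j})$.
Since $e^x-1-x\le x^2/2$ for $x\le0$, (\ref{id1}) bounds $\int F_j\,d\tN$ by the $j$-th summand.
After $J$ levels the remainder is
\[
\int(f_u-f_{B_J(u)})\,d\tN\le\int(f_{B_J(u)}-f_u)\sigma_0^2\,dm\le2\Lambda_n2^{-\gamma J}\|\sigma_0\|,
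\]
which tends to zero as $J\to\infty$.
\end{proof}

\begin{proposition}\label{ld}
{\rm(a)} Under {\rm[C2$'$]}, a.s., for all $u\in\U_n$,
\[
\log\Z_n(u)\le-\tfrac12\rho_n(u)^2+C\big(\xi_n+\log\Lambda_n+\log(2+|u|)\big).
\]
{\rm(b)} Under {\rm[C2]}, a.s., $0<\int_{\U_n}\Z_n(u)\,du<\infty$ and, for all $A\in\cQ_0$,
\[
\log\Pi_n(A)\le-\tfrac14\inf_{u\in A\cap\U_n}\rho_n(u)^2+C\big(\xi_n+\log\Lambda_n+\log(2+|z_A|)\big).
\]
\end{proposition}
\begin{proof}
Let $k^*$ be the least $k\ge0$ with $\Lambda_n2^{-\gamma k}\le1$. Then $k^*\le C(1+\log\Lambda_n)$.

(a) Take $\varphi(y)=\log y$ for $y\ge1$ and $\varphi(y)=y-1$ for $y<1$. Since
$\log y\le\varphi(y)\le y-1$,
\[
\tfrac12\log\Z_n(u)\le\int f_u\,d\tN+\int\Big\{(\sigma_u-\sigma_0)\sigma_0
-\tfrac12(\sigma_u^2-\sigma_0^2)\Big\}dm=\int f_u\,d\tN-\tfrac12\rho_n(u)^2 .
\]
We have $e^{\varphi(y)/4}-1-\varphi(y)/4\le(y-1)^2/32$. For $y\ge1$ this follows from
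$e^{x/4}-1-x/4\le(e^x-1-x)/16$ for $x\ge0$, and for $y<1$ from the quadratic bound used above.
So for $B=B_k(u)$, (\ref{id1}) gives
\[
\int f_B\,d\tN\le4\log\cE(e^{f_B/4})+\tfrac18\|\sigma_B^+-\sigma_0\|^2
\le4\log\cE(e^{f_B/4})+\tfrac14\big(\rho_n(u)^2+\Lambda_n^22^{-2\gamma k}\big).
\]
Apply Lemma \ref{chain} for every $k$, with $a_j=2^{-\gamma(j-k)}$. Together with $\cE(e^{f_B/4})$, this
attaches $j+1$ variables to each cube of $\cQ_j$, and (\ref{union}) holds for all of them at once.
We may therefore choose $k=k^*$. The series in the lemma is then at most
$C(\xi_n+k^*+\log(2+|u|))$, and (a) follows.

(b) For each $B\in\cQ_k$ fix $b\in B\cap\U_n$, and put
$y=(2\sigma_b+\sigma_0)/(\sigma_b+2\sigma_0)\in[\frac12,2]$, with $0/0=1$. For $v\in B\cap\U_n$,
\[
\Z_n(v)\le\cE(y)\,\cE\Big(\frac{\sigma_v^2}{y\sigma_0^2}\Big)
\exp\int\big\{(y-1)\sigma_0^2+(y^{-1}-1)\sigma_v^2\big\}dm .
\]
Let $\delta=\sigma_b-\sigma_0$ and $h=\sigma_v-\sigma_b$. The integrand equals
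\[
-\delta^2\,\frac{\sigma_b^2+3\sigma_b\sigma_0+\sigma_0^2}{2\sigma_b^2+5\sigma_b\sigma_0+2\sigma_0^2}
-\frac{\delta(2\sigma_bh+h^2)}{2\sigma_b+\sigma_0}
\le-\frac{\delta^2}2+|\delta h|+h^2\le-\frac{\delta^2}4+2h^2 .
\]
Hence
\[
\int_{B\cap\U_n}\Z_n\,dv\le2^{-\p k}\,\cE(y)\,Y_B'\,
\exp\big(-\tfrac14\rho_n(b)^2+2\Lambda_n^22^{-2\gamma k}\big),
\]
where $Y'_B=2^{\p k}\int_{B\cap\U_n}\cE(\sigma_v^2/(y\sigma_0^2))\,dv$ has mean at most one.
Use (\ref{union}), take $k=k^*$, and sum over the cubes $B\subset A$. This gives the asserted bound for
$\log\int_{A\cap\U_n}\Z_n\,dv$ in place of $\log\Pi_n(A)$.

It remains to prove
\begin{equation}\label{denom}
-\log\int_{\U_n}\Z_n\,dv\le C(1+\xi_n+\log\Lambda_n).
\end{equation}
Fix $v$ and $\ep\in(0,1]$. Stop the local martingale associated with $\cE(\sigma_v/\sigma_0)$ when the
continuous process $\int_0^t(\sigma_v-\sigma_0)^2dm$ first exceeds $\ep$. The relations (\ref{id2}) hold
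at every time, so the stopped process has second moment at most $e^\ep$ at all stopping times.
It is thus a martingale with mean one and variance at most $2\ep$. By (\ref{id2}) and Chebyshev's
inequality,
\[
P\big[\rho_n(v)^2\le\ep,\ \Z_n(v)<\tfrac1{12}\big]\le8\ep .
\]
Choose $k_0$, depending on $r_0$ and $\p$, with $B_{k_0}(0)\subset\U_n$ for all $n$. For $k\ge k_0$ let
\[
E_k=\Big\{\Lambda_n^2\le2^{\gamma k},\ \int_{B_k(0)}\Z_n\,dv<2^{-\p k}/24\Big\}.
\]
On $E_k$ we have $\rho_n(v)^2\le2^{-\gamma k}$ throughout $B_k(0)$, and $\Z_n(v)<1/12$ on at least half
of this cube. By Fubini's theorem and Markov's inequality, $P[E_k]\le16\cdot2^{-\gamma k}$.
So the least $J\ge k_0$ such that no $E_k$ with $k\ge J$ occurs has an exponential tail. For
$k=\max\{J,\lceil2\gamma^{-1}\log_2\Lambda_n\rceil\}$ we get $\int_{B_k(0)}\Z_n\,dv\ge2^{-\p k}/24$.
This proves (\ref{denom}).
\end{proof}

\begin{theorem}\label{tail}
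Suppose {\rm[C3]}. Under {\rm[C2$'$]}, a.s.,
\begin{equation}\label{eld}
\Z_n(u)\le\exp\big(-\tfrac14\chi_n|u|^2+C(\xi_n+\kappa_n)\big)\qquad(u\in\U_n).
\end{equation}
Moreover, for $u_n=\hat u_n$ under {\rm[C2$'$]} and for $u_n=\tilde u_n$ under {\rm[C2]},
\begin{equation}\label{est}
\chi_n|u_n|^2\le C(\xi_n+\kappa_n)\quad a.s.
\end{equation}
\end{theorem}
\begin{proof}
Since $\log(2+|u|)\le\log(2+\chi_n^{1/2}|u|)+\log(1/\chi_n)$, the term $C\log(2+|u|)$ is at most
$\chi_n|u|^2/16+C'\kappa_n$. Thus Proposition \ref{ld}(a) gives (\ref{eld}), and
$\Z_n(\hat u_n)\ge e^{-1}$ gives (\ref{est}) for the QMLE. In the same way part (b) gives
\begin{equation}\label{post}
\Pi_n(A)\le\exp\big(-\tfrac1{16}\chi_n|z_A|^2+C(\xi_n+\kappa_n)\big)\qquad(A\in\cQ_0).
\end{equation}
For $r>0$ it follows that
\[
|\tilde u_n|\le r+\sqrt\p+\sum_{|z_A|>r}|z_A|\Pi_n(A)
\le r+\sqrt\p+C\chi_n^{-(\p+1)/2}e^{-\chi_nr^2/32+C(\xi_n+\kappa_n)} .
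\]
Take $\chi_nr^2=C'(\xi_n+\kappa_n)$ with $C'$ large, and recall that $\log(1/\chi_n)\le\kappa_n$.
\end{proof}

\subsection{Limit distribution and moment convergence}

Under [C1] define
\[
\Gamma=\int\psi^{\otimes2}dm,\qquad
\Delta_n=\int\frac{\psi}{\sigma_0}1_{\{0<|\psi|\le\sigma_0\}}\,d\tN,\qquad
Q_n(u)=\Delta_n[u]-\tfrac12\Gamma[u^{\otimes2}].
\]
Let $\zeta$ be a standard Gaussian vector in $\R^\p$, independent of $\mathcal F$, on an extension of
$\Omega$. We write $\to^{d_s}$ for $\mathcal F$-stable convergence. We use freely the consequence of
Lenglart's inequality that a counting process, or a locally square integrable martingale starting at
zero, tends to zero in probability if its compensator, or its predictable bracket, does.

\begin{lemma}\label{lamn}
Under {\rm[C1]}, $\Delta_n\to^{d_s}\Gamma^{1/2}\zeta$, and $\log\Z_n(u)-Q_n(u)\to^p0$ for every $u$.
\end{lemma}
\begin{proof}
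We first show that [C1] contains the Lindeberg condition
\begin{equation}\label{lind}
\int|\psi|^21_{\{|\psi|>\eta\sigma_0\}}\,dm\to^p0\qquad(\eta>0).
\end{equation}
Let $r_n(u)=\sigma_u-\sigma_0-\frac12\psi[u]$. Since $\sigma_u\ge0$, we have
$\frac c2|\psi_i|-\sigma_0\le|r_n(ce_i)|+|r_n(-ce_i)|$ for $c>0$ and each coordinate vector $e_i$.
Take $c=2\sqrt\p(1+\eta^{-1})$. On $\{|\psi|>\eta\sigma_0\}$ the left side is at least $|\psi|$ for some
$i$, and (\ref{lind}) follows. The stable convergence is deduced from (\ref{lind}) in the Appendix.

Fix $u$, and put $h=\sigma_u-\sigma_0$ and $y=\sigma_u/\sigma_0-1$. Then
\[
\log\Z_n(u)=2\int y\,d\tN-\rho_n(u)^2-2\int\{y-\log(1+y)\}\,dN .
\]
By [C1] and (\ref{lind}), $\rho_n(u)^2\to^p\frac14\Gamma[u^{\otimes2}]$ and
$\int h^21_{\{|h|>\eta\sigma_0\}}dm\to^p0$ for every $\eta$. Hence the bracket of
$2\int y\,d\tN-\Delta_n[u]$ tends to zero, and so does the maximum of $|y|$ over the points of $N$.
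The martingale $\int y^21_{\{|y|\le\eta\}}d\tN$ has bracket at most $\eta^2\rho_n(u)^2$. Letting
$n\to\infty$ and then $\eta\to0$, we get $\int y^2dN\to^p\frac14\Gamma[u^{\otimes2}]$.
Taylor's formula for the logarithm completes the proof.
\end{proof}

\begin{lemma}\label{upper}
Suppose {\rm[C1]}, {\rm[C2$'$]} and {\rm[C4]}, with $\{\Lambda_n\}$ tight. Let $U=[-R,R)^\p$,
$R\in\mathbb N$. Then $\sup_{u\in U}(\log\Z_n(u)-Q_n(u))^+\to^p0$ (in outer probability).
\end{lemma}
\begin{proof}
Fix $k$ with $\eta:=2^{-\gamma k/2}\le\frac12$, and take $\varphi(y)=(-\eta)\vee(\log y\wedge\eta)$.
By [C4], with probability tending to one, for all $u\in U$,
\[
\log\Z_n(u)=2\int f_u\,d\tN+\int G(\sigma_u)\,dm,\qquad
G(s)=2\varphi(s/\sigma_0)\sigma_0^2-s^2+\sigma_0^2 .
\]
Here $G'(s)=2(\sigma_0^2-s^2)/s$ if $|\log(s/\sigma_0)|<\eta$, and $G'(s)=-2s$ if
$|\log(s/\sigma_0)|>\eta$ or $\sigma_0=0$. In both cases $|G'(s)|\le6|s-\sigma_0|/\eta$.
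So for $B=B_k(u)$ and $z=z_B$,
\[
\int|G(\sigma_u)-G(\sigma_z)|\,dm\le6\eta\Lambda_n(\rho_n(z)+\Lambda_n).
\]
Next, $0\le f_B-f_z\le2\eta$, and $e^x-1-x\le x^2$ on $[0,1]$. Hence (\ref{id1}) gives
\[
\int(f_B-f_z)\,d\tN\le2\eta\log\cE\big(e^{(f_B-f_z)/2\eta}\big)+2\eta^3\Lambda_n^2 .
\]
Bound $\int(f_u-f_B)\,d\tN$ by Lemma \ref{chain} with $a_j=2^{-\gamma j/2}$, and use (\ref{union}).
With probability tending to one,
\[
\sup_{u\in U}\big\{\log\Z_n(u)-\log\Z_n(z_{B_k(u)})\big\}
\le C_R\,2^{-\gamma k/2}\Big(k+\xi_n+\Lambda_n^2+\Lambda_n\max_z\rho_n(z)\Big),
\]
where $z$ runs over the finitely many corners in $U$. The maximum converges in probability to a limit
that is at most $R\sqrt\p\,\|\psi\|$, whatever $k$ is. Apply Lemma \ref{lamn} at these corners, and let
$n\to\infty$ and then $k\to\infty$. Since $\{\Delta_n\}$ is tight, the assertion follows.
\end{proof}

\begin{theorem}\label{main}
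Suppose {\rm[C1]} and {\rm[C3]}. Let either $u_n=\tilde u_n$ and {\rm[C2]} hold, or $u_n=\hat u_n$ and
{\rm[C2$'$]} and {\rm[C4]} hold. Suppose that $\{\kappa_n\}$ is tight.
\begin{itemize}
\item[\rm(a)] $\Gamma$ is a.s.\ positive definite, $u_n-\Gamma^{-1}\Delta_n\to^p0$, and
$u_n\to^{d_s}\Gamma^{-1/2}\zeta$.
\item[\rm(b)] Let $q>0$. Then $E[f(u_n)]\to E[f(\Gamma^{-1/2}\zeta)]$ for every continuous $f$ with
$f(u)=O(|u|^q)$ at infinity, provided that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\{(\kappa_n/\chi_n)^{q/2}\}$ is uniformly integrable;
\item[\rm(ii)] $\{(\chi_n^{-1}\log(e/\chi_n))^{q/2}\}$ is uniformly integrable, and
$\sup_nE[e^{cD_n}+\Lambda_n^c]<\infty$ for some $c>0$.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
(a) Given $\ep>0$, choose $M$ with $P[\chi_n\ge1/M,\,D_n\le M]\ge1-\ep$ for all $n$. Let $n\to\infty$ in
[C3] at finitely many rational $u$, and then enlarge the finite set. With probability at least $1-\ep$,
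$\frac14\Gamma[u^{\otimes2}]\ge|u|^2/M-M$ for all $u$. So $\Gamma>0$ a.s., and the maximizer
$v_n=\Gamma^{-1}\Delta_n$ of $Q_n$ is tight.

Consider the QMLE. By (\ref{est}) it is tight, so $\hat u_n$ and $v_n$ lie in a large cube $U$ with
probability close to one. On this event, Lemmas \ref{upper} and \ref{lamn} give, for any finite set
$U'\subset U$,
\[
Q_n(\hat u_n)\ge\log\Z_n(\hat u_n)-o_p(1)\ge\max_{U'}Q_n-o_p(1).
\]
Refining $U'$, we obtain $\frac12\Gamma[(\hat u_n-v_n)^{\otimes2}]=Q_n(v_n)-Q_n(\hat u_n)\to^p0$.

Consider the QBE. For fixed $u$, $\Z_n(u)$ is nonnegative, has mean at most one, and converges in law to
a variable of mean one. It is therefore uniformly integrable, and Lemma \ref{lamn} gives
$E[(\Z_n(u)-e^{Q_n(u)})^+]\to0$. These expectations are at most one, so their integral over $U$ tends to
zero. The difference $(e^{Q_n(u)}-\Z_n(u))^+$ tends to zero in probability for each $u$ and is bounded on
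$U$ by the tight variable $\sup_Ue^{Q_n}$. Hence $\int_U|\Z_n-e^{Q_n}|\,du\to^p0$. Thus the mean of
$\Pi_n(\cdot\,|\,U)$ differs by $o_p(1)$ from that of $N(v_n,\Gamma^{-1})$ conditioned on $U$.
By (\ref{post}), $\int_{U^c}(1+|u|)\,\Pi_n(du)$ tends to zero in probability as $U\uparrow\R^\p$,
uniformly in $n$. The same is true of the Gaussian measure. So $\tilde u_n-v_n\to^p0$.
The stable convergence now follows from Lemma \ref{lamn}.

(b) For $x\ge0$, $\chi\in(0,1]$ and $A>0$,
\[
x/\chi\le A\chi^{-1}\log(1/\chi)+xe^{x/A},
\]
because $x>A\log(1/\chi)$ implies $1/\chi<e^{x/A}$. Apply this in (\ref{est}), with $x=\xi_n$ in case (i)
and $x=\xi_n+D_n+\log\Lambda_n$ in case (ii). These variables have uniformly exponential tails, so
$xe^{x/A}$ has bounded $q$-th moment when $A$ is large. Hence $\{|u_n|^q\}$ is uniformly integrable.
\end{proof}

\subsection{Smooth models}

We now recover the main results of \cite{OY}. Let $\Theta$ be a bounded Lipschitz domain, so that the
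Sobolev inequality used in that paper is available. Given a limit intensity $\lambda^\infty$, put
\begin{equation}\label{chi0}
\begin{gathered}
\Y(\theta)=-\int\Big\{\lambda^\infty(\cdot,\theta)-\lambda^\infty(\cdot,\theta^*)
-\lambda^\infty(\cdot,\theta^*)\log\frac{\lambda^\infty(\cdot,\theta)}{\lambda^\infty(\cdot,\theta^*)}\Big\}dm,\\
\chi_0=\inf_{\theta\ne\theta^*}\frac{-\Y(\theta)}{|\theta-\theta^*|^2}.
\end{gathered}
\end{equation}
Call a family of random variables \emph{moderate} if it is bounded in every $L^r(P)$, $r<\infty$.

\begin{description}
\item[{[S]}] (i) For $n\le\infty$, $\lambda^n$ is $C^2$ in $\theta$. The variables
$\partial_\theta^j\lambda^n$ $(j\le2)$ and, for some $\ep>0$,
$n^\ep(\partial_\theta^j\lambda^n-\partial_\theta^j\lambda^\infty)$ $(j\le1)$ are moderate as
$(n,t,\theta)$ varies.
(ii) For $n<\infty$ the zero set of $\lambda^n(\cdot,\theta)$ does not depend on $\theta$, and
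$(\lambda^n)^{-1}1_{\{\lambda^n\ne0\}}$ is moderate.
(iii) $\chi_0^{-1}$ is moderate.
\end{description}
The bounds in (i) are among those that \cite[Section 5]{OY} draws from its Conditions [B1]--[B3], there
with up to four derivatives. Conditions (ii) and (iii) are its [B4] and [B5].

\begin{proposition}\label{smooth}
{\rm[S]} implies {\rm[C1]}, {\rm[C2$'$]}, {\rm[C3]} and {\rm[C4]}, with $\Lambda_n$, $D_n$ and $1/\chi_n$
moderate and $\Gamma=\int(\partial_\theta\lambda^\infty)^{\otimes2}(\lambda^\infty)^{-1}(\cdot,\theta^*)\,dm$.
\end{proposition}
Thus Theorem \ref{main} applies to both estimators for every $q$, and (\ref{eld}) implies
$P[\sup_{|u|\ge r}\Z_n(u)\ge e^{-r}]\le C_Lr^{-L}$ for every $L$. By continuity, $\Theta$ may be replaced
by its closure here.

\begin{proof}
Negative powers of an intensity are taken to be zero where it vanishes. By the embedding
$W^{1,r}(\Theta)\subset C(\bar\Theta)$, $r>\p$, the suprema over $\theta$ of $\lambda^n$,
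$|\partial_\theta\lambda^n|$, $(\lambda^n)^{-1}$ and $|\partial_\theta\sqrt{\lambda^n}|$ are moderate.
Applying the embedding to $|\partial_\theta^j\lambda^n-\partial_\theta^j\lambda^\infty|^2$ shows that
$n^{\ep/2}\sup_\theta|\partial_\theta^j\lambda^n-\partial_\theta^j\lambda^\infty|$ is moderate for $j\le1$.
Pass to an a.e.\ convergent subsequence and use Fatou's lemma. We find that, $P\otimes m$-a.e.,
$\lambda^\infty$ vanishes for all $\theta$ or for none, and that $\sup_\theta(\lambda^\infty)^{-1}$ has all
moments under $P\otimes m$. Also $(P\otimes m)[\lambda^n\ne0,\lambda^\infty=0]\to0$ by (ii). Hence at
$\theta^*$,
\[
\partial_\theta\lambda^n/\sqrt{\lambda^n}\ \to\ \psi:=\partial_\theta\lambda^\infty/\sqrt{\lambda^\infty}
\quad\text{in }L^2(P\otimes m).
\]
In particular $\psi$ has a predictable version. Taylor's formula with integral remainder gives [C1].

With $L=C\sup_\theta|\partial_\theta\sqrt{\lambda^n}|$ we have $|\sigma_u-\sigma_v|\le L|u-v|$, which gives
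[C2$'$] with $\gamma=1$. The expected number of points at which $RL>\eta\sigma_0$ is at most
$(R/\eta)^4E\int L^4\sigma_0^{-2}dm=O(1/n)$, which gives [C4].

Let $\delta^n=(\lambda^n(\cdot,\theta_u)-\lambda^n(\cdot,\theta^*))/|\theta_u-\theta^*|$, and define
$\delta^\infty$ likewise from $\lambda^\infty$. Since $\log x\le x-1$, the integrand in (\ref{chi0}) is at
most $(\lambda^\infty(\cdot,\theta)-\lambda^\infty(\cdot,\theta^*))^2/\lambda^\infty(\cdot,\theta)$.
By the Cauchy--Schwarz inequality there are moderate $V_n\ge1$, not depending on $u$, such that
\[
\chi_0\le V_n\|\delta^\infty\|,\qquad\|\delta^n-\delta^\infty\|\le n^{-\ep/2}V_n,\qquad
\|\delta^n\|^2\le V_n\rho_n(u)/|u| .
\]
On $\{\chi_0\ge2n^{-\ep/2}V_n^2\}$ we may thus take $\chi_n=1\wedge(\chi_0^4/16V_n^6)$.
The complement has probability $O(n^{-r})$ for every $r$, and there we take $\chi_n=1/n$.
With $D_n=1+({\rm diam}\,\Theta)^2$ this proves [C3], and $1/\chi_n$ is moderate.
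\end{proof}

\section{Hawkes type processes}

We turn to
\begin{equation}\label{hk}
\lambda^n(t,\theta)=g(t,\theta)+\int_{[0,t)}K(t-s,\theta)\,n^{-1}dN^n_s .
\end{equation}
Here $g$ is predictable, and $K_\theta=K(\cdot,\theta)$ is a deterministic measurable matrix function with
nonnegative entries. We write $\|F\|$ also for the $L^2(I)$ norm of a matrix function $F$, and
$F*f(t)=\int_0^tF(t-s)f(s)\,ds$. Let $c_0,C_0>0$ and $\gamma_0\in(0,1]$ be constants.

\begin{description}
\item[{[H1]}] Every component of $g$ lies in $[c_0,C_0]$.
\item[{[H2]}] $\|K_{\theta^*}\|<\infty$ and $\|K_\theta-K_{\theta'}\|\le C_0|\theta-\theta'|^{\gamma_0}$.
\end{description}
Convolution with $K_{\theta^*}$ is a contraction of $L^2$ with weight $e^{-bt}$ for large $b$. So the
equation
\[
\lambda^\infty(\cdot,\theta)=g(\cdot,\theta)+K_\theta*\lambda^\infty(\cdot,\theta^*)
\]
determines first $\lambda^\infty(\cdot,\theta^*)$, by a Neumann series, and then
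$\lambda^\infty(\cdot,\theta)$. By the Cauchy--Schwarz inequality, $\lambda^\infty$ lies between $c_0$ and
a constant. Define $\chi_0$ by (\ref{chi0}). Then $-\Y(\theta)$,
$\|\lambda^\infty(\cdot,\theta)-\lambda^\infty(\cdot,\theta^*)\|^2$ and
$\|\sqrt{\lambda^\infty(\cdot,\theta)}-\sqrt{\lambda^\infty(\cdot,\theta^*)}\|^2$ agree up to constant
factors.

\begin{description}
\item[{[H3]}] Almost surely, $\theta\mapsto\lambda^\infty(\cdot,\theta)\in L^2(m)$ is $C_0$-Lipschitz and
differentiable at $\theta^*$, and $\chi_0>0$.
\item[{[H4]}] For each cube $Q$ of side $\delta\le1$ that meets $\Theta$, there are predictable $g_Q^\pm$
and deterministic $K_Q^\pm$ such that, entrywise and for $\theta\in Q\cap\Theta$,
\[
c_0\le g_Q^-\le g(\cdot,\theta)\le g_Q^+\le g_Q^-+C_0\delta,\qquad
0\le K_Q^-\le K_\theta\le K_Q^+\le C_0,
\]
and $\int_I|K_Q^+-K_Q^-|\,dt\le C_0\delta$.
\end{description}
Only the limit intensity has to be differentiable. Constants may now depend on the model, but not on $n$.

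\subsection{Tails and moments of the estimators}

Let $M_n(F)=n^{-1/2}\int_{[0,\cdot)}F(\cdot-s)\,d\tN_s\in L^2(m)$ and $\bar N=N(S)/n$.

\begin{lemma}\label{noise}
Suppose {\rm[H1]} and {\rm[H2]}. Then $\bar N$ is moderate and $\|M_n(F)\|\le C\sqrt n(1+\bar N)\|F\|$.
There are events $G_n$ with $P[G_n^c]\le e^{-n}$ such that, for deterministic $F$ and all $q\ge2$,
\[
E\big[\|M_n(F)\|^q1_{G_n}\big]^{1/q}\le C\big(\sqrt q+q/\sqrt n\big)\|F\| .
\]
\end{lemma}
\begin{proof}
Let $f(t)=e^{-bt}$. Since $e^f-1\le2f$, (\ref{hk}) gives
$\int(e^f-1)\sigma_0^2\,dm\le Cn+\frac12\int f\,dN$ when $b$ is large. From $E[\cE(e^f)]\le1$ we get
$E[e^{cn\bar N}]\le e^{Cn}$ for some $c>0$. So $\bar N$ is moderate, and we can take
$G_n=\{\bar N\le A\}$ with a large constant $A$. Also $\int\sigma_0^2\,dm\le Cn(1+\bar N)$, which gives the
pathwise bound.

For the last assertion we follow Pinelis \cite{Pi}. Let $\|F\|=1$ and $0<a\le\sqrt n$. The
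$L^2(m)$-valued process $X_t=n^{-1/2}\int_{[0,t]}F(\cdot-s)\,d\tN_s$, with $F=0$ on $(-\infty,0]$, has
finite variation and jumps of norm at most $n^{-1/2}$. The function $\Phi(x)=\cosh(a\|x\|)$ satisfies
$\Phi''(x)[h,h]\le a^2\|h\|^2\Phi(x)$ and $\Phi(x+h)\le e^{a\|h\|}\Phi(x)$. Hence
\[
\Phi(x+h)-\Phi(x)-\Phi'(x)[h]\le a^2\|h\|^2\Phi(x)\qquad(a\|h\|\le1).
\]
By the change of variables formula, $\Phi(X_t)\exp(-a^2n^{-1}\int_0^t\sigma_0^2\,dm)$ is a nonnegative
supermartingale. So $E[\cosh(a\|M_n(F)\|)1_{G_n}]\le e^{Ca^2}$. Take $a=\sqrt{q\wedge n}$ and use
$x^q\le(q/a)^qe^{ax}$.
\end{proof}

\begin{theorem}\label{hawkes}
Suppose {\rm[H1]--[H3]}. Let $u_n=\tilde u_n$, or let $u_n=\hat u_n$ and suppose also {\rm[H4]}. Put
$\Gamma=\int(\partial_\theta\lambda^\infty)^{\otimes2}(\lambda^\infty)^{-1}(\cdot,\theta^*)\,dm$.
\begin{itemize}
\item[\rm(a)] $u_n\to^{d_s}\Gamma^{-1/2}\zeta$.
\item[\rm(b)] $P\big[\chi_0|u_n|^2>C\{x+\log(2+\chi_0^{-1})\}\big]\le Ce^{-x}$ for all $n$ and $x>0$.
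In particular, if $\chi_0$ is bounded below by a positive constant, then $P[|u_n|>r]\le Ce^{-cr^2}$.
\item[\rm(c)] If $(\ref{sharp})$ holds, then $E[f(u_n)]\to E[f(\Gamma^{-1/2}\zeta)]$ for every continuous
$f$ with $f(u)=O(|u|^q)$ at infinity.
\end{itemize}
\end{theorem}
\begin{proof}
Put $W_n(\theta)=\sqrt n(\lambda^n(\cdot,\theta)-\lambda^\infty(\cdot,\theta))$. Then
\[
W_n(\theta)=M_n(K_\theta)+K_\theta*W_n(\theta^*),\qquad\|W_n(\theta^*)\|\le C\|M_n(K_{\theta^*})\| .
\]
The map $\theta\mapsto W_n(\theta)\in L^2(m)$ is continuous on every path. Let $H_n$ be its H\"older norm
of order $\gamma_0/2$, including the supremum norm. Take $2^{-j}$-nets of $\Theta$. There are
$O(2^{\p j})$ pairs of neighbouring points within a net or in consecutive nets. So Kolmogorov's chaining
and Lemma \ref{noise} give, for $q\ge4\p/\gamma_0$,
\[
E[H_n^q1_{G_n}]^{1/q}\le C\big(\sqrt q+q/\sqrt n\big)\sum_{j\ge0}2^{(\p/q-\gamma_0/2)j}
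\le C\big(\sqrt q+q/\sqrt n\big).
\]
Markov's inequality with $q=x$ yields $P[H_n^2>Cx]\le Ce^{-x}$ for $0<x\le n$. Since
$H_n\le C\sqrt n(1+\bar N)$ off $G_n$, the family $\{H_n\}$ is moderate.

The square root is Lipschitz on $[c_0,\infty)$. Hence
$\|\sigma_u-\sigma_v\|\le C|u-v|+CH_n|u-v|^{\gamma_0/2}$, which gives [C2] with moderate $\Lambda_n$.
For the same reason $\rho_n(u)\ge c\sqrt{\chi_0}\,|u|-CH_n$. By [H3], $\chi_0$ is bounded above. So [C3]
holds with
\[
\chi_n=c\chi_0,\qquad D_n=1+\min\{CH_n^2,\ n({\rm diam}\,\Theta)^2\},
\]
and $D_n$ has an exponential tail, uniformly in $n$. Next,
\[
\sigma_u-\sigma_0=\frac{\sqrt n\{\lambda^\infty(\cdot,\theta_u)-\lambda^\infty(\cdot,\theta^*)\}
+W_n(\theta_u)-W_n(\theta^*)}{\sqrt{\lambda^n(\cdot,\theta_u)}+\sqrt{\lambda^n(\cdot,\theta^*)}} .
\]
In probability, the numerator tends to $\partial_\theta\lambda^\infty(\cdot,\theta^*)[u]$ in $L^2(m)$, and
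the denominator tends to $2\sqrt{\lambda^\infty(\cdot,\theta^*)}$ in measure while staying above
$2\sqrt{c_0}$. This gives [C1].

Now suppose [H4]. For a cube $Q$ of side $\delta$, let $\sigma_Q^\pm$ be the square roots of the
intensities built from $g_Q^\pm$ and $K_Q^\pm$, including the factor $n$. With $F=K_Q^+-K_Q^-$,
\begin{equation}\label{br}
\sigma_Q^+-\sigma_Q^-\le C\sqrt n\,\delta+C|r_Q|,\qquad r_Q=M_n(F)+F*W_n(\theta^*).
\end{equation}
Since $\|F\|\le C\sqrt\delta$, Lemma \ref{noise} gives $E\|r_Q\|^q\le C_q\delta^{q/2}$. The cubes
$Q=\theta^*+n^{-1/2}B$, $B\in\cQ_k$, have side $\delta=2^{-k}n^{-1/2}$, and there are $O(\delta^{-\p})$ of
them. For $q>4\p$, the sum of $E(\delta^{-1/4}\|r_Q\|)^q$ over all these cubes and all $k$ is therefore
bounded in $n$. This proves [C2$'$] with $\gamma=1/4$ and moderate $\Lambda_n$.

Finally apply (\ref{br}) to the closed cube of side $2R/\sqrt n$ centred at $\theta^*$. Since
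$\sigma_0\ge\sqrt{c_0n}$, for large $n$ the inequality in [C4] can fail only at points of the predictable
set $\{|r_Q|>c\sqrt n\}$. As $K$ is bounded, $\sigma_0^2\le Cn(1+\bar N)$. The number of such points thus
has compensator at most $C(1+\bar N)\|r_Q\|^2\to^p0$, and [C4] holds.
The assertions follow from (\ref{est}) and Theorem \ref{main}, with condition (ii) for (c).
\end{proof}

\subsection{Necessity of the moment condition}

\begin{theorem}\label{nec}
Let $q>0$, and let $\ep$ be a $(0,\frac12]$-valued random variable with
$E[(\ep^{-2}\log\ep^{-1})^{q/2}]=\infty$. There is a model $(\ref{hk})$ with ${\sf d}=\p=1$ and $K=0$ that
satisfies {\rm[H1]--[H4]}, has $\Gamma=\ep^2$ and $c\ep^2\le\chi_0\le C\ep^2$, and for which
\[
\sup_nE|\hat u_n|^q=\sup_nE|\tilde u_n|^q=\infty .
\]
\end{theorem}
\begin{proof}
Let $I=[0,1]$, $\Theta=(-1,1)$ and $\theta^*=0$. Let $\ep$ be an $\mathcal F_0$-measurable covariate, and
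let the $N^n$ be Poisson processes of rate $n$, independent of $\ep$ and of each other. Fix a smooth
$b:\R\to[0,1]$ supported in $[1,4]$ and equal to $1$ on $[2,3]$. Fix a smooth $w\ge0$ supported in
$[-1,1]$ with $\int w^2=1$. Put $M=\ep^{-1/5}$. For a number $r=r(\ep)\in(0,\frac15]$ to be chosen, let
\[
g(t,\theta)=1+\ep\theta e_\theta(t),\qquad
e_\theta(t)=1-b\Big(\frac\theta r\Big)+b\Big(\frac\theta r\Big)\sqrt M\,w\Big(M\Big(t-\frac\theta{5r}\Big)\Big)
\]
if $M\ge5$, and take $e_\theta=1$ if $M<5$. Then $\frac12\le g\le C$,
$|\partial_\theta g|\le C\ep M^{3/2}\le C$ and $\frac12\le\|e_\theta\|^2\le1$, whatever $r$ is. Also
$e_\theta=1$ for $\theta\le r$. This gives [H1]--[H4] and the statements on $\Gamma$ and $\chi_0$.

Condition on $\ep$, and suppose that $n$ and $r$ satisfy
\begin{equation}\label{tune}
a^2:=n\ep^2r^2=\tfrac1{18}\log M .
\end{equation}
The following limits are for $\ep\to0$, uniformly in such $(n,r)$. Note that $a\to\infty$ and
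$n\to\infty$. Write $Z(\theta)=e^{\ell_n(\theta)-\ell_n(0)}$. For $\theta\le r$, the inequality
$\log(1+x)\le x-x^2/4$ for $|x|\le\frac12$ gives
$\log Z(\theta)\le n\ep\theta(\bar N-1)-n\bar N\ep^2\theta^2/4$. Therefore
\begin{equation}\label{near}
\sup_{\theta\le r}Z=O_p(1),\qquad\int_{-1}^rZ\,d\theta=O_p(r/a),\qquad
\int_{-1}^r|\theta|Z\,d\theta=O_p(r^2/a^2).
\end{equation}
For $\theta,\theta'\in A=[2r,3r]$ we have $E[Z(\theta)]=1$ and
\[
E[Z(\theta)Z(\theta')]=\exp\Big(n\ep^2\theta\theta'\int_0^1e_\theta e_{\theta'}\,dt\Big).
\]
This is at most $e^{9a^2}=\sqrt M$, and equals $1$ if $|\theta-\theta'|>10r/M$. So
$r^{-1}\int_AZ\,d\theta$ has variance at most $20/\sqrt M$ and tends to $1$. On the other hand, (\ref{id2})
gives $E[Z(\theta)^{1/2}]\le e^{-ca^2}$ on $A$. Hence
\[
\sup_AZ^{1/2}\ge\int_AZ\,d\theta\Big/\int_AZ^{1/2}\,d\theta\ \to^p\ \infty .
\]
Comparison with (\ref{near}) shows that $\hat\theta_n>r$ and $\tilde\theta_n>r/2$ with probability tending
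to one. Since $nr^2=\frac1{90}\ep^{-2}\log\ep^{-1}$, for small $\ep$ both estimators satisfy
\begin{equation}\label{low}
E\big[|u_n|^q\mid\ep\big]\ge c\,(\ep^{-2}\log\ep^{-1})^{q/2}\qquad\text{under (\ref{tune})}.
\end{equation}

Choose $\frac12=\ep_0>\ep_1>\cdots\to0$ such that
$E[(\ep^{-2}\log\ep^{-1})^{q/2};\,\ep_j<\ep\le\ep_{j-1}]\ge j$, and integers
$n_j\ge\ep_j^{-2}\log\ep_j^{-1}$. For $\ep\in(\ep_j,\ep_{j-1}]$ define $r$ by (\ref{tune}) with $n=n_j$.
Then $r^2\le1/90$, and (\ref{low}) gives $E|u_{n_j}|^q\ge cj$ for large $j$.
\end{proof}

\begin{remark}
Smoothness does not remove the logarithm. Let $\ep$ take the value $\ep_j=\exp(-e^j)$ with probability
proportional to $\ep_j^q/j^2$, and define $r(\ep_j)$ by (\ref{tune}) with
$n=n_j=\lceil\ep_j^{-2}\log\ep_j^{-1}\rceil$. Then $r$ is bounded below, so the first four
$\theta$-derivatives of $g$ are bounded by $C\ep M^{9/2}\le C$. Conditions [B1]--[B4] of \cite{OY} hold,
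and $\chi_0^{-1/2}$ and the limit $\Gamma^{-1/2}\zeta$ have finite $q$-th moments. Yet (\ref{low}) gives
$E|u_{n_j}|^q\ge ce^{jq/2}/j^2\to\infty$.
\end{remark}

\subsection{Lead-lag estimation}

Suppose that each component $\alpha$ is excited by one component $\alpha'$, possibly itself:
\[
\lambda^{n,\alpha}(t,\theta)=\mu_\alpha+\int_{[0,t)}k_\alpha(t-s-\tau_\alpha)\,n^{-1}dN^{n,\alpha'}_s,
\qquad k_\alpha(v)=A_\alpha v^{a_\alpha}e^{-b_\alpha v}1_{\{v>0\}} .
\]
Let $\theta=(\mu_\alpha,A_\alpha,a_\alpha,b_\alpha,\tau_\alpha)_\alpha$ range over a compact box on which
$\mu_\alpha,A_\alpha>0$ and $0<\tau_\alpha<T$. Any $a_\alpha$ may instead be known and omitted from
$\theta$. For instance, $a_\alpha=0$ gives the delayed exponential kernel, for which $\ell_n$ is
discontinuous in $\tau_\alpha$.

\begin{theorem}\label{lag}
If all $a_\alpha>-\frac12$ on $\Theta$, then $\Gamma$ is deterministic and positive definite,
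$\tilde u_n$ converges in law to $N(0,\Gamma^{-1})$ with all moments, and
$P[|\tilde u_n|>r]\le Ce^{-cr^2}$ for all $n$ and $r$. If all $a_\alpha\ge0$ on $\Theta$, the same holds
for $\hat u_n$.
\end{theorem}
\begin{proof}
We verify the conditions of Theorem \ref{hawkes}. [H1] is clear. Let $\underline a>-\frac12$ be the
minimum of $0$ and all $a_\alpha$ on $\Theta$. Then $k_\alpha(v)\le Cv^{\underline a}$ and
$|k_\alpha'(v)|\le Cv^{\underline a-1}$ on $(0,T]$. Splitting the integral at $v=2\delta$ shows that a shift
by $\delta$ changes $k_\alpha$ by $O(\delta^{\underline a+1/2})$ in $L^2$. The dependence on
$(A_\alpha,a_\alpha,b_\alpha)$ is $C^1$ in $L^2$. Thus [H2] holds.

By the Neumann series, $\lambda^{\infty,\alpha}(\cdot,\theta^*)$ is non-decreasing. It is therefore the
distribution function of a finite measure $\nu_\alpha$ on $I$. With $\Psi_\alpha(v)=\int_{-\infty}^vk_\alpha$,
\[
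\lambda^{\infty,\alpha}(t,\theta)=\mu_\alpha+\int_I\Psi_\alpha(t-s-\tau_\alpha)\,\nu_{\alpha'}(ds).
\]
Since $\Psi_\alpha'=k_\alpha$ is locally square integrable and translation is continuous in $L^2$, this is
a $C^1$ map from $\Theta$ to $L^2$. It equals $\mu_\alpha$ for $t\le\tau_\alpha$, and for small $v>0$,
\[
\lambda^{\infty,\alpha}(\tau_\alpha+v,\theta)=\mu_\alpha+\mu^*_{\alpha'}\Psi_\alpha(v).
\]
So it determines $\mu_\alpha$, $\tau_\alpha$ and $k_\alpha$ near zero, and the map is injective.
Suppose that its derivative at $\theta^*$ vanishes in a direction whose $\alpha$-th block is
$(x_\mu,x_A,x_a,x_b,x_\tau)$. The interval $(0,\tau_\alpha^*)$ gives $x_\mu=0$. Then for small $v$,
\[
x_\tau k_\alpha(v)=\int_0^v\Big(\frac{x_A}{A_\alpha^*}+x_a\log s-x_bs\Big)k_\alpha(s)\,ds .
\]
The right side is $o(k_\alpha(v))$ as $v\downarrow0$, so $x_\tau=0$, and then $x_A=x_a=x_b=0$.
By compactness, $\chi_0$ is a positive constant, and [H3] holds.

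Now let all $a_\alpha\ge0$. Fix a point of $Q\cap\Theta$, with lag $\tau$ and exponent $a$ in the
$\alpha$-th block, and put $v=t-\tau$. On $Q\cap\Theta$ the $\alpha$-th kernel differs from its value at
this point by at most
\[
C1_{\{|v|\le2\delta\}}+C\delta\,(1+|\log v|+av^{a-1})1_{\{v>2\delta\}} .
\]
This has integral $O(\delta)$, which gives [H4].
\end{proof}

\begin{remark}\label{exact}
Neither range can be extended. If $a_\alpha<0$ somewhere on $\Theta$, then $\sup_\Theta\ell_n=\infty$ as
soon as a point of $N^{n,\alpha}$ follows a point of $N^{n,\alpha'}$ at a distance interior to the range of
$\tau_\alpha$. In that case there is no QMLE.

If $-1<a_\alpha^*\le-\frac12$, the model is not locally asymptotically normal at rate $\sqrt n$. To see
this, shift only $\tau_\alpha$, by $u/\sqrt n$ with $u\ne0$. Let
$0<v_0<\min\{\tau^*_{\alpha'},T-\tau^*_\alpha\}$, and let $h\ne0$ be smooth with support in
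$(\tau_\alpha^*,\tau_\alpha^*+v_0)$. For large $n$, the $\alpha$-th components of $\sigma_u$ and $\sigma_0$
on this support involve only $N^{n,\alpha'}$ on $[0,\tau^*_{\alpha'}]$, which is Poisson with rate
$n\mu^*_{\alpha'}$. The function $\Phi(s)=\int h(s+v)k_\alpha(v)\,dv$ is smooth. For these components the
law of large numbers gives
\begin{gather*}
n^{-1/2}\int h(\sigma_u^2-\sigma_0^2)\,dt\ \to^p\ u\mu^*_{\alpha'}\int_0^\infty\Phi'(s+\tau^*_\alpha)\,ds
=-u\mu^*_{\alpha'}\Phi(\tau^*_\alpha),\\
n^{-1}\int h^2(\sigma_u^2+\sigma_0^2)\,dt\le C\|h\|^2+o_p(1).
\end{gather*}
By the Cauchy--Schwarz inequality, $\rho_n(u)\ge c|u||\Phi(\tau_\alpha^*)|/\|h\|-o_p(1)$, with $c$
independent of $h$. The ratio is unbounded in $h$ because $k_\alpha\notin L^2(0,v_0)$. So
$\rho_n(u)\to^p\infty$, and $\Z_n(u)\to^p0$ by (\ref{id2}).
\end{remark}

\section{Appendix}

\noindent{\it Proof of the stable convergence in Lemma \ref{lamn}.}
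This is a case of Jacod's stable limit theorem \cite[Section IX.7]{JS}; compare Lemma 4.10 of \cite{OY}.
We give a direct argument. Stopping $\psi$ when $\int_0^t|\psi|^2dm$ reaches a large constant, we may
assume that $\|\psi\|$ is bounded. Fix $v\in\R^\p$ and put
$c_n=\psi[v]\sigma_0^{-1}1_{\{0<|\psi|\le\sigma_0\}}$. Let
\[
A^n_t=\int_0^t(e^{ic_n}-1-ic_n)\sigma_0^2\,dm,\qquad X^n_t=\exp\Big(i\int_0^tc_n\,d\tN-A^n_t\Big).
\]
The $A^n$ are uniformly bounded, so the $X^n$ are uniformly bounded martingales of finite variation.
By (\ref{lind}), $A^n_T\to^p-\frac12\Gamma[v^{\otimes2}]$, and the maximum of $|c_n|$ over the points of
$N$ tends to zero in probability. Hence $\max_t|\Delta X_t^n|\to^p0$.

Let $\Psi$ be a bounded random variable and $M_t=E[\Psi e^{-\Gamma[v^{\otimes2}]/2}\mid\mathcal F_t]$. Then
\[
E\big[\Psi e^{i\Delta_n[v]}\big]=E[M_TX^n_T]+o(1)=E[M_0]+E\sum_t\Delta M_t\Delta X^n_t+o(1).
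\]
Split the sum according to whether $|\Delta M_t|\le\eta$. By the Cauchy--Schwarz inequality, the last
expectation is bounded in modulus by
\[
C\Big(E\sum_t|\Delta M_t|^21_{\{|\Delta M_t|\le\eta\}}\Big)^{1/2}
+\eta^{-1}E\big[[M]_T\max_t|\Delta X^n_t|\big].
\]
The second term tends to zero as $n\to\infty$, and the first as $\eta\to0$. Thus
$E[\Psi e^{i\Delta_n[v]}]\to E[\Psi e^{-\Gamma[v^{\otimes2}]/2}]$, which is the stable convergence.
\qed

\end{document}
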